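\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sla}[1]{#1\!\!\!/\,}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{CP Violation in Semileptonic $\tau$ Decays:\\
All Structure Functions without Polarized Beams\\ or $\tau$ Rest Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complete spin dependent distribution of any semileptonic $\tau$ decay is shown to be measurable with unpolarized beams, without reconstruction of either $\tau$ rest frame. Besides the hadrons, one momentum from the second $\tau$ is sufficient, even that of an electron or muon. Exact moments project out every structure function, including the $T$-odd ones. For $K\pi$ and $\pi\pi$ they give CP tests of scalar and tensor couplings which need no strong phase. For three or more mesons they fix the hadronic currents up to one common phase.
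\end{abstract}

\section{Introduction}

CP violation in $\tau$ decays has not been established. The Standard Model (SM) predicts a rate asymmetry of $0.33\%$ in $\tau\to K_S\pi\nu$ from kaon mixing \cite{bigisanda}. The BaBar result \cite{babar} differs from this by $2.8\sigma$, and Belle~II has reached a comparable precision \cite{belle2}. A tensor interaction could contribute to the rate asymmetry, but Watson's theorem removes its effect in the elastic region \cite{cch}.

Angular distributions contain more information. K\"uhn and Mirkes \cite{km97} showed, with the formalism of \cite{km92}, that the structure function $W_{SF}$ provides a CP test for single unpolarized $\tau$'s whose rest frame is unknown. Belle has performed this test \cite{belle}, and single $\tau$ observables have since been analyzed for general four-fermion interactions \cite{chen,lopez,estrada}. For two mesons all these CP asymmetries need a strong phase. The $T$-odd function $W_{SG}$ needs none, but according to \cite{km97} its measurement calls for both the $\tau$ polarization and the full kinematics.

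The polarization could be supplied by polarized beams \cite{tsai95}. It can also be supplied by the spin correlation of the $\tau$ pair, as noted in \cite{km97} and stressed in \cite{bigi}. The closest work to ours is that of Nelson {\it et al.} \cite{nelson}, who derived spin correlation functions for $\rho\rho$ and $a_1a_1$ events and proposed the relative phase of the two helicity amplitudes as a CP test, and that of CLEO \cite{cleocp}. CLEO searched for a scalar exchange in $\rho\rho$ events, using models for the form factors and reconstructing the $\tau$ direction up to a twofold ambiguity. Correlations with a leptonic decay have been used to fit Michel parameters and the neutrino helicity for a given hadronic current \cite{cleomichel}. Visible momenta have also been used to study the {\em production} of the pair when the decays are known \cite{bno,ai}.

Here we solve the general problem for the {\em decay}. We show that the full spin dependent distribution of $\tau\to X\nu$, for any hadronic state $X$ and any decay interaction, is determined by the momenta in $X$ and one momentum $p$ from the other $\tau$ (the tag). The inversion is explicit, Eqs.~(\ref{m1})--(\ref{m3}). It uses no vertex information, no solution for the $\tau$ direction and no hadronic model, and it holds for leptonic tags, where three neutrinos escape. Every CP violating effect in this distribution is therefore accessible with unpolarized beams. In particular $W_{SG}$ is proportional to the mean of a triple product of three measured momenta, weighted with the tag energy. The weight can be chosen so that the electric dipole moment of the $\tau$ drops out. The results are exact for $e^+e^-\to\tau^+\tau^-$ without photon radiation and with complete acceptance.

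Section~II introduces the decay distribution and the amplitudes. The moments are derived in section~III. They are applied to two mesons in section~IV and to three or more mesons in section~V. Statistical errors are calculated in appendix~A.

\section{CP Violation in $\tau$ Decays}

Let $X$ have momentum $Q$ with $0<Q^2<m^2$, where $m=m_\tau$, and put $r=Q^2/m^2$. All momenta in $X$ are assumed to be measured. In the hadronic rest frame they are specified by a set $\omega$ of invariants (such as $Q^2$ and Dalitz variables) and by the orientation of a triad attached to the hadrons. Vectors are referred to this triad. For two mesons the third axis is the direction $\hat q$ of the first meson, and the angle around it is averaged.

Let $\vec n$ be the unit vector opposite to the $\tau$ momentum in this frame. It is also the direction of $X$ in the $\tau$ rest frame. The decay rate of a $\tau^-$ with polarization $\vec s$ is linear in $\vec s$, and rotational invariance gives
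\begin{equation}
d\Gamma\propto\left[f(\vec n)+\vec h(\vec n)\cdot\vec s\,\right]d\omega\,\frac{d\Omega_n}{4\pi},
\qquad |\vec h|\le f .
\end{equation}
The dependence of $f$ and $\vec h$ on $\omega$ is suppressed. A smooth vector field on the sphere is the sum of a radial part, a gradient and a curl,
\begin{equation}
\vec h=g\,\vec n+\nabla u+\vec n\times\nabla t ,
\label{hodge}
\end{equation}
where $\nabla$ is the gradient on the sphere. The decay is thus described by four real functions $f,g,u,t$. Their harmonic coefficients
\begin{equation}
f_Y=\int\frac{d\Omega_n}{4\pi}\,f(\vec n)\,Y(\vec n),\qquad g_Y,\quad u_Y,\quad t_Y
\end{equation}
are the structure functions. Here $Y$ is a real spherical harmonic of degree $J$, with $J\ge1$ for $u$ and $t$.

Events in which the signal is a $\tau^+$ are analyzed after particles have been replaced by antiparticles and all three-momenta have been reversed. CP is then conserved in the decay distribution if and only if
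\begin{equation}
\Delta W\equiv\tfrac12\left(W[\tau^-]-W[\tau^+]\right)=0
\quad\mbox{for all}\quad W\in\{f_Y,g_Y,u_Y,t_Y\}.
\label{cp}
\end{equation}

Section~III needs nothing more. For the applications we take the general four-fermion interaction with a left-handed neutrino, in the conventions of \cite{chen}. It contains vector, axial, scalar ($\hat\epsilon_S$), pseudoscalar and tensor ($\hat\epsilon_T$) terms. For spinless mesons the amplitude is proportional to
\begin{equation}
\bar u_\nu(1+\gamma_5)\left[\gamma_\mu j^\mu+\sigma_{\mu\nu}T^{\mu\nu}\right]u_\tau .
\label{amp}
\end{equation}
The scalar and pseudoscalar terms have been absorbed into the part of $j^\mu$ along $Q^\mu$ by means of the Dirac equation.

In the hadronic rest frame the $\tau$ and the neutrino both move along $-\vec n$. Let $\chi_\pm$ be two-spinors with spin $\pm\frac12$ along $\vec n$. The neutrino spinor is proportional to $\chi_+$. The $\tau$ has $E+|\vec l\,|=m^2/\sqrt{Q^2}$ and $E-|\vec l\,|=\sqrt{Q^2}$. For the spin state $\xi_+\chi_++\xi_-\chi_-$ its chiral components are therefore, up to a common factor,
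\begin{equation}
u_L=r^{-1/2}\xi_+\chi_++\xi_-\chi_-,\qquad
u_R=\xi_+\chi_++r^{-1/2}\xi_-\chi_- .
\end{equation}
The tensor term acts on $u_R$ as a traceless $2\times2$ matrix, which we write as $\sqrt r\,\vec K\cdot\vec\sigma$. Eq.~(\ref{amp}) becomes
$\chi_+^\dagger[(j^0+\vec j\cdot\vec\sigma)u_L+\sqrt r\,\vec K\cdot\vec\sigma\,u_R]=\xi_+\A_++\xi_-\A_-$, with
\begin{equation}
\A_+=r^{-1/2}\left[j^0+(\vec j+r\vec K)\cdot\vec n\right],\qquad
\A_-=B_x-iB_y,\qquad \vec B=\vec j+\vec K .
\label{hel}
\end{equation}
The axes $x,y$ and $\vec n$ form a right-handed frame. Squaring with the density matrix $(1+\vec s\cdot\vec\sigma)/2$ gives
\begin{equation}
\begin{gathered}
f=|\A_+|^2+|\A_-|^2,\qquad g=|\A_+|^2-|\A_-|^2,\\
\vec h-g\,\vec n=2\,\re(\A_+\vec B_\perp^{\,*})+2\,\vec n\times\im(\A_+\vec B^{\,*}),
\end{gathered}
\label{fgh}
\end{equation}
where $\vec B_\perp$ is the part of $\vec B$ normal to $\vec n$.

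\section{Tagged Decays: Kinematics, Weights and Moments}

In the $e^+e^-$ center of mass frame (the laboratory) the $\tau^-$ moves in the unknown direction $\vec k$ with velocity $0<v<1$ and $\gamma=E_{\rm beam}/m$. Our observables are invariant under a common rotation of all final momenta, so the beam direction is averaged. The spin density matrix of the pair is then invariant under rotations about $\vec k$. For unpolarized $\tau$'s its general form is
\begin{equation}
\tfrac14\left[1+C\,(\vec k\cdot\vec\sigma)(\vec k\cdot\vec{\bar\sigma})
+C_T\,\vec\sigma_\perp\cdot\vec{\bar\sigma}_\perp
+C_A\,\vec k\cdot(\vec\sigma\times\vec{\bar\sigma})\right].
\label{prod}
\end{equation}
One-photon exchange populates the triplet states with spin $+1,0,-1$ along $\vec k$ in the ratio $1:\gamma^{-2}:1$ \cite{tsai71}. Hence
\begin{equation}
C=\frac{1+v^2}{3-v^2},\qquad C_T=\frac{1-v^2}{3-v^2},\qquad C_A=0 .
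\end{equation}
An electric dipole moment generates $C_A\ne0$. We keep $C_T$ and $C_A$ arbitrary. For a given signal decay the rate is $f$, and the $\tau^+$ is left with a polarization $\vec{\bar s}$ given by
\begin{equation}
f\,\vec{\bar s}=C\,h_k\,\vec k+C_T\,\vec h_\perp+C_A\,\vec k\times\vec h,
\qquad h_k=\vec h\cdot\vec k .
\label{sbar}
\end{equation}
Here $\perp$ refers to $\vec k$.

Three angles follow from the hadronic energy $E_h$ in the laboratory \cite{km92}. The angle between $\vec k$ and $\vec n$ in the $\tau$ rest frame is $\theta$. The angle between $\vec k$ and $\vec z=\vec Q/|\vec Q|$ in the laboratory is $\theta_L$. The angle between $\vec z$ and $\vec n$ in the hadronic rest frame, reached by a boost along $\vec z$, is $\psi$. With $p_h=m(1-r)/2$ and $E_h^*=m(1+r)/2$,
\begin{equation}
\begin{aligned}
E_h&=\gamma(E_h^*+vp_h\cos\theta), & |\vec Q|\sin\theta_L&=p_h\sin\theta,\\
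|\vec Q|\cos\psi&=\gamma(p_h+vE_h^*\cos\theta), & |\vec Q|\sin\psi&=\gamma v\sqrt{Q^2}\sin\theta .
\end{aligned}
\label{kin}
\end{equation}
The components of $\vec z$ in the hadronic triad are measured. The vector $\vec n$ is known only to lie on the circle
\begin{equation}
\vec n=\cos\psi\;\vec z+\sin\psi\;\vec e(\phi),\qquad
\vec e\perp\vec z,\qquad \partial_\phi\vec e=\vec z\times\vec e .
\end{equation}
Phase space is uniform in $\cos\theta$ and in the orientation of the triad, and hence in $\vec z$ and $\phi$. For an observable $O$ we define its moment at fixed $\omega$ and $\theta$,
\begin{equation}
\M[O]=\int\frac{d\Omega_z}{4\pi}\,\frac{d\phi}{2\pi}\;f(\vec n)\,\av{O}_{\rm tag},
\end{equation}
where the tag decay is averaged with the polarization (\ref{sbar}). Up to the overall normalization, $\M[O]\,d\omega\,d\cos\theta/2$ is the expected sum of $O$ over the events in a bin. Two situations can now be distinguished.

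\medskip\noindent
\underline{I) The second $\tau$ is not analyzed:}\\
The distribution is $f$ alone. This is the situation of \cite{km97,belle}. Even a known $\tau$ direction would give no access to $g$, $u$ or $t$.

\medskip\noindent
\underline{II) One momentum from the second $\tau$ is measured:}\\
Let $(E,\vec p\,)$ be this momentum in the laboratory and $(E^*,p^*\hat p^*)$ its value in the $\tau^+$ rest frame. By rotational invariance its angular distribution is $1+\alpha\,\hat p^*\cdot\vec{\bar s}$, where $\alpha$ may depend on $E^*$ and $p^*$, and $|\alpha|\le1$. A bar will denote the average over the spectrum. We assume that $\overline{\alpha p^*}$ and $\overline{\alpha p^*E^*}$ are nonzero.

With $\bar c=-\vec k\cdot\hat p^*$ one has $E=\gamma(E^*+vp^*\bar c)$. The component of $\vec p$ along $-\vec k$ is $\gamma(p^*\bar c+vE^*)$, and the transverse components are unchanged. Using $\int\hat p^*_i\hat p^*_j\,d\Omega/4\pi=\delta_{ij}/3$ we find, for any constant $E_0$,
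\begin{align}
\av{E}_{\rm tag}&=\gamma\,\overline{E^*}-\tfrac13\gamma v\,\overline{\alpha p^*}\;(\vec{\bar s}\cdot\vec k),\\
\av{(E-E_0)\,\vec p\,}_{\rm tag}&=-a\,\vec k+b\,(\vec{\bar s}\cdot\vec k)\,\vec k
+d\left[\vec{\bar s}_\perp+\gamma(\vec{\bar s}\cdot\vec k)\,\vec k\right].
\end{align}
Here $a$ is a spin independent constant whose value will not be needed, and
\begin{equation}
b=\tfrac13\gamma^2v^2\,\overline{\alpha p^*E^*},\qquad
d=\tfrac13\,\overline{\alpha p^*(\gamma E^*-E_0)} .
\end{equation}
We choose $E_0$ such that $d=0$, and define two weights:
\begin{equation}
E_0=\gamma\,\frac{\overline{\alpha p^*E^*}}{\overline{\alpha p^*}},\qquad
w_0=\frac{3\,(\gamma\overline{E^*}-E)}{\gamma v\,\overline{\alpha p^*}},\qquad
\vec w=\frac{(E-E_0)\,\vec p}{b}.
\label{weights}
\end{equation}
Eq.~(\ref{sbar}) then gives
\begin{equation}
f\,\av{w_0}_{\rm tag}=C\,h_k,\qquad
f\,\av{\vec w}_{\rm tag}=\left(C\,h_k-\frac ab\,f\right)\vec k .
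\label{response}
\end{equation}
On average $\vec w$ thus measures the product of the $\tau$ helicity and the unobserved $\tau$ direction. The coefficients $C_T$ and $C_A$ have disappeared.

For example, neglect the mass of the tag particle and put $x=2E^*/m$. A $\pi^+$ has $x=1$ and $\alpha=-1$. A lepton $\ell^+$ has the distribution $2x^2[3-2x+(2x-1)\,\hat p^*\cdot\vec{\bar s}\,]$ \cite{tsai71}, so that $\overline{\alpha x}=3/10$ and $\overline{\alpha x^2}=4/15$. Therefore
\begin{equation}
\pi:\ \ E_0=\tfrac12E_{\rm beam},\ \ b=-\tfrac1{12}\gamma^2v^2m^2;
\qquad
\ell:\ \ E_0=\tfrac49E_{\rm beam},\ \ b=\tfrac1{45}\gamma^2v^2m^2 .
\end{equation}

Our main result is that, for every real spherical harmonic $Y$ of degree $J$,
\begin{align}
\M\left[Y(\vec z)\right]&=P_J(\cos\psi)\,f_Y ,\label{m1}\\
\M\left[w_0\,Y(\vec z)\right]&=C\left[\cos\theta\,P_J(\cos\psi)\,g_Y
+\sin\theta\sin\psi\,P_J'(\cos\psi)\,u_Y\right],\label{m2}\\
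\M\left[\vec w\cdot\big(\vec z\times\nabla Y(\vec z)\big)\right]
&=C\,\sin\theta_L\sin\theta\,P_J'(\cos\psi)\;t_Y ,\label{m3}
\end{align}
where $P_J$ is the Legendre polynomial. The left-hand sides involve measured momenta only. Eq.~(\ref{m3}) contains only the part of $\vec w$ normal to $\vec z$, which is the same in the laboratory and in the hadronic rest frame.

To derive these equations we first locate $\vec k$. In the hadronic rest frame the $\tau$ momentum points along $-\vec n$. Its part normal to $\vec z$ is unchanged by the boost to the laboratory, so the part of $\vec k$ normal to $\vec z$ in the laboratory is $-\sin\theta_L\,\vec e$. Similarly, the total $e^+e^-$ momentum points along $-\vec z$ in the hadronic rest frame and along $-\vec k$ in the $\tau$ rest frame. Its part normal to $\vec n$ is the same in both frames, and $\vec z=\cos\psi\,\vec n-\sin\psi\,\partial_\psi\vec n$. In the $\tau$ rest frame we therefore have $\vec k=\cos\theta\,\vec n-\sin\theta\,\partial_\psi\vec n$. With $\vec n\times\partial_\psi\vec n=\vec z\times\vec e$, Eq.~(\ref{hodge}) gives
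\begin{equation}
h_k=\cos\theta\;g-\sin\theta\;\partial_\psi u+\frac{\sin\theta}{\sin\psi}\;\partial_\phi t .
\label{hk}
\end{equation}

Next we need two averages over the circle,
\begin{equation}
\int\frac{d\phi}{2\pi}\,Y(\vec n)=P_J(\cos\psi)\,Y(\vec z),\qquad
\int\frac{d\phi}{2\pi}\,\vec e\;Y(\vec n)=\frac{\sin\psi\,P_J'(\cos\psi)}{J(J+1)}\,\nabla Y(\vec z),
\label{circle}
\end{equation}
the second of which vanishes for $J=0$. Both follow by expanding $Y$ about the axis $\vec z$. The part independent of $\phi$ is $P_J(\cos\psi)\,Y(\vec z)$. The part linear in $\vec e$ has the form $\sin\psi\,P_J'(\cos\psi)\,\vec y\cdot\vec e$, and the limit $\psi\to0$ shows that $\nabla Y(\vec z)=\frac12J(J+1)\,\vec y$. No other part contributes, and the average of $\vec e\,(\vec y\cdot\vec e)$ is $\vec y/2$.

The first of Eqs.~(\ref{circle}) and the orthogonality of the harmonics give Eq.~(\ref{m1}). Together with Eqs.~(\ref{response}) and (\ref{hk}) they also give Eq.~(\ref{m2}), because $\partial_\phi t$ averages to zero.

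For Eq.~(\ref{m3}) we need the part of Eq.~(\ref{response}) normal to $\vec z$,
\begin{equation}
-\sin\theta_L\int\frac{d\phi}{2\pi}\,\vec e\left(C\,h_k-\frac ab\,f\right).
\label{trans}
\end{equation}
By the second of Eqs.~(\ref{circle}), the terms with $f$, $g$ and $\partial_\psi u$ are gradients of functions of $\vec z$. In the term with $t$ we integrate by parts,
$\int d\phi\,\vec e\,\partial_\phi t=-\vec z\times\int d\phi\,\vec e\,t$.
The part $t^{(J)}$ of degree $J$ then contributes to (\ref{trans})
\begin{equation}
C\sin\theta_L\sin\theta\;\frac{P_J'(\cos\psi)}{J(J+1)}\;\vec z\times\nabla t^{(J)}(\vec z).
\end{equation}
On the sphere every gradient is orthogonal to $\vec z\times\nabla Y$, while
$\int(\vec z\times\nabla t)\cdot(\vec z\times\nabla Y)\,d\Omega_z/4\pi=J(J+1)\,t_Y$.
This proves Eq.~(\ref{m3}).

The three equations can be inverted for every $J$. Since $\psi\to0$ for $\theta\to0$, and $P_J(1)$ and $P_J'(1)$ are nonzero for $J\ge1$, none of the coefficient functions vanishes identically. The two functions in Eq.~(\ref{m2}) are linearly independent, because the first equals one at $\theta=0$ and the second vanishes there. For $J=0$ only $f_Y$ and $g_Y$ occur. Weighting the events with the dual functions of $\theta$ thus isolates each of $f_Y,g_Y,u_Y,t_Y$ as the mean of a bounded observable. The functions $f$ and $\vec h$ are completely determined, and all conditions (\ref{cp}) can be tested.

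Exchange of a $Z$ or absorptive parts add terms $P\,\vec k\cdot\vec\sigma+\bar P\,\vec k\cdot\vec{\bar\sigma}$ inside the bracket of Eq.~(\ref{prod}). The rate is then $f+Ph_k$, and the rate weighted with $w_0$ is $\bar Pf+Ch_k$. These can be solved for $f$ and $h_k$ if $C\ne P\bar P$. In Eq.~(\ref{m3}) the only change is $C\to C-aP/b$. No production amplitude, CP violating or not, can therefore generate the moment (\ref{m3}) when $t=0$.

\section{Two Meson Decays: Form Factors and Structure Functions}

Consider two pseudoscalar mesons with momenta $q_1$ and $q_2$. Let $q^\mu$ be the part of $(q_1-q_2)^\mu$ orthogonal to $Q$, and let $q^*$ be the meson momentum in the hadronic rest frame. The vector current is $Fq^\mu+F_SQ^\mu$ and the tensor current is $iF_T(q_1^\mu q_2^\nu-q_1^\nu q_2^\mu)$. The bracket in Eq.~(\ref{amp}) becomes
\begin{equation}
F\,\sla q+(1+r\sigma)F_S\,\sla Q+\frac\kappa m\,F\,\sla q\sla Q,\qquad
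\sigma=\frac{m\,\hat\epsilon_S^*}{m_D-m_u},\qquad
\kappa=-2m\,\hat\epsilon_T^*\,\frac{F_T}{F},
\end{equation}
with $D=d$ or $s$. For the $\tau^+$ the couplings $\hat\epsilon_{S,T}$ are conjugated. In Eq.~(\ref{hel}) we have $j^0=\sqrt{Q^2}(1+r\sigma)F_S$, $\vec j=2q^*F\hat q$ and $\vec K=\kappa\vec j$. With $c=\vec n\cdot\hat q$, $W_B=4q^{*2}|F|^2$ and $Z=4mq^*F_SF^*$, Eq.~(\ref{fgh}) gives
\begin{align}
f&=m^2|(1+r\sigma)F_S|^2+f_1c+W_B\left[r^{-1}|1+r\kappa|^2c^2+|1+\kappa|^2(1-c^2)\right],\label{f2}\\
t&=t_1c+\tfrac12t_2c^2,
\end{align}
where
\begin{align}
f_1&=r^{-1/2}\,\re\left[Z(1+r\sigma)(1+r\kappa^*)\right],\\
t_1&=\im\left[Z(1+r\sigma)(1+\kappa^*)\right],\\
t_2&=-2(1-r)\,r^{-1/2}\,W_B\,\im\,\kappa .
\end{align}
Eq.~(\ref{f2}) agrees with Eq.~(3.9) of \cite{chen}. For $\kappa=0$ one has $f_1=W_{SF}/r$ and $t_1=W_{SG}/\sqrt r$ in the notation of \cite{km97}. The $J=1$ parts of Eqs.~(\ref{m1}) and (\ref{m2}) then reproduce the coefficient $\bar L_{SF}$ given there for a longitudinally polarized $\tau$. The function $t_2$ measures the relative helicity phase considered in \cite{nelson}.

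The choices $Y=P_1(\vec z\cdot\hat q)$ and $Y=P_2(\vec z\cdot\hat q)$ in Eq.~(\ref{m3}) lead to the observables
\begin{equation}
O_1=\vec w\cdot(\vec z\times\hat q),\qquad O_2=(\vec z\cdot\hat q)\,O_1 ,
\end{equation}
with the moments
\begin{equation}
\M[O_1]=\tfrac13\,C\sin\theta_L\sin\theta\;t_1,\qquad
\M[O_2]=\tfrac1{15}\,C\sin\theta_L\sin\theta\cos\psi\;t_2 .
\label{o12}
\end{equation}
The integral over $\theta$ is elementary after multiplication by powers of $|\vec Q|$. In terms of laboratory momenta, $q^*|\vec Q|\,\vec z\times\hat q=\vec q_2\times\vec q_1$. For $\kappa=0$ and $W_{SA}=Q^2|(1+r\sigma)F_S|^2$, Eq.~(\ref{kin}) then gives the mean over all events with given $Q^2$:
\begin{equation}
\big\langle(E-E_0)\;\vec p\cdot(\vec q_2\times\vec q_1)\big\rangle
=\frac{bC}{3}\,(1-r)\sqrt{Q^2}\,q^*\,\frac{W_{SG}}{(1+2r)W_B+3W_{SA}} .
\label{simple}
\end{equation}
Thus $W_{SG}$, like $W_{SF}$, can be measured without polarized beams and without a $\tau$ rest frame. In the same way
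$\av{|\vec Q|^2O_2}=\frac2{45}\,C\gamma p_h^2\,t_2/\bar f$ for any $\kappa$, where $\bar f$ is the angular average of $f$.

We now compare $\tau^-$ and $\tau^+$. For all $Q^2$, and without expansion in the couplings,
\begin{equation}
\Delta t_2=-16\,m\,(1-r)\,r^{-1/2}\,q^{*2}\;\re(F_TF^*)\;\im\,\hat\epsilon_T .
\label{dt2}
\end{equation}
This contains neither $F_S$ nor the scalar coupling. In the elastic region $F_T/F$ is real by Watson's theorem \cite{cch}, so that CP conjugates both $\sigma$ and $\kappa$. All terms of Eq.~(\ref{f2}) except $f_1$ are then CP even, and
\begin{align}
\Delta f_1&=-r^{-1/2}\;\im Z\;\im\left[(1+r\sigma)(1+r\kappa^*)\right],\label{df1}\\
\Delta t_1&=\re Z\;\im\left[(1+r\sigma)(1+\kappa^*)\right].\label{dt1}
\end{align}

Eq.~(\ref{df1}) is the only CP test which a single $\tau$ offers in this region. It fails in three cases: if there is no strong phase ($\im Z=0$), if $F_S=0$ as for $\pi\pi^0$ in the isospin limit, and if $\sigma=\kappa$, however large the CP violating phase. To the extent that $F_T/F$ is constant, the last case is a blind direction throughout the elastic region.

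The tagged moments remove these gaps. The equality of the phases of $F$ and $F_T$, which cancels the rate asymmetry, makes Eq.~(\ref{dt2}) maximal. It determines $\im\,\hat\epsilon_T$ in both the $K\pi$ and the $\pi\pi$ channel. To first order in the couplings, $\Delta f_1$ and $\Delta t_1$ then give $\im Z\,\im\,\sigma$ and $\re Z\,\im\,\sigma$. A scalar CP phase is therefore visible for any value of the strong phase, provided $Z\ne0$.

A selection rule survives for incomplete acceptance. For the pointlike photon coupling, the spin correlation at fixed beam direction is a tensor built from $\delta_{ij}$, $\vec k$ and that direction. Reflect all final momenta in a plane containing the beam. The terms of the distribution with $f$, $g$ and $u$ consist of scalar products and are even, whereas the terms with $t$ and the observables $O_{1,2}$ are odd. An efficiency with this mirror symmetry can thus rescale and mix $t_1$ and $t_2$, but it cannot produce a signal from $f$, $g$ or $u$, even if it depends on the charge. This includes the weight introduced by $K^0$--$\bar K^0$ mixing. For $K\pi$ the SM value of $t_1$ is nonzero, and a charge dependent rescaling of this term has to be corrected.

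The errors are estimated in appendix~A for an ideal detector at a $B$ factory. With $N$ decays at the $K^*(892)$, tagged by a lepton or a single pion, we find
\begin{equation}
\delta\,(W_{SG}/W_B)\lesssim\frac{15}{\sqrt N},\qquad
\delta\,\im\,\hat\epsilon_T\lesssim\frac{8.6}{\sqrt N}.
\label{errors}
\end{equation}
The Belle sample \cite{belle} contains about $2.5\times10^5$ signal decays with one tag track. For $N=2\times10^5$ the error on $\im\,\hat\epsilon_T$ is about $0.02$, or $0.03$ if all tags are leptons. The fit of \cite{chen} to the Belle single $\tau$ data gives $\im\,\hat\epsilon_T=0.03\pm0.12$. That error includes backgrounds and systematic effects, which Eq.~(\ref{errors}) does not, and the actual gain can be established only with radiative corrections and a detector study. Indirect limits from the neutron electric dipole moment and $D$ mixing are much stronger, but they assume heavy new physics and the absence of cancellations \cite{cch,chen}.

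\section{Three and More Mesons}

For three or more mesons $j^0$, $\vec j$ and $\vec K$ are seven complex functions of the Dalitz variables. Their bilinears carry $J\le2$. There are thus $9+9+8+8=34$ coefficients $f_Y,g_Y,u_Y,t_Y$, of which a single unpolarized $\tau$ gives nine. Eqs.~(\ref{m1})--(\ref{m3}) give all of them.

These coefficients fix the seven amplitudes up to one common phase, at every $\omega$ where $\vec B\ne0$. Indeed, by Eqs.~(\ref{hel}) and (\ref{fgh}),
\begin{equation}
\tfrac12(f-g)=|\A_-|^2=|\vec B|^2-|\vec B\cdot\vec n|^2+i\,\vec n\cdot(\vec B\times\vec B^{\,*}).
\end{equation}
The parts with $J=0,1,2$ give the trace, the antisymmetric part and the symmetric traceless part of $B_iB_j^*$. This determines $\vec B$ up to a phase, and $\A_-$ is nonzero for almost all $\vec n$. The components of $\vec h$ normal to $\vec n$ give $h_x+ih_y=2\A_+^*\A_-$, and hence $\A_+(\vec n)$ with the same phase. From $\A_+$ one reads off $j^0$ and $\vec j+r\vec K$. Since $\vec B=\vec j+\vec K$ and $r\ne1$, the vectors $\vec j$ and $\vec K$ are separated.

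In particular, each of the sixteen structure functions $j^\mu j^{\nu*}$ of \cite{km92} can be measured separately, even in the presence of a tensor interaction. This covers the CP tests for exotic vector and scalar exchange in $K\pi\pi$ and $KK\pi$ outlined in \cite{km97}, and it requires no parameterization of the resonances.

\appendix
\section{Statistical Errors}

We evaluate the errors at the SM point for a narrow $K^*$, neglecting the $S$ wave. We take $r=1/4$ and $\gamma=3$, which correspond to $\sqrt{Q^2}=0.89$~GeV and $2E_{\rm beam}=10.7$~GeV. Then $C=17/19$, $f=W_B(1+3c^2)$ and $\bar f=2W_B$. Eq.~(\ref{kin}) gives
\begin{equation}
y\equiv\sin^2\psi=\frac{8\sin^2\theta}{(15/4+3\cos\theta/\sqrt2\,)^2-1},\qquad
\sin^2\theta_L=\frac{9y}{128}.
\end{equation}

Because $|\vec h|\le f$, $|\alpha|\le1$ and $C_T\le C$, the joint distribution is at most $1+C$ times the one without spin correlation. We use this bound for the variances, so that the errors are overestimated by at most a factor $\sqrt{(1+C)/(1-C)}$ and are never underestimated. For an unpolarized tag,
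$\av{w_iw_j}=U_\perp\delta_{ij}+(U_\parallel-U_\perp)k_ik_j$.
Put $x_0=2E_0/E_{\rm beam}$, $\mu_j=\overline{x^{4-j}(x-x_0)^j}$ and $\nu=\overline{\alpha x^2}$. Integration over $\bar c$ gives
\begin{equation}
U_\parallel=\frac{9}{v^4\nu^2}\left[\left(\tfrac13+v^2\right)\mu_2+\tfrac43v^2\mu_1
+v^2\left(\tfrac15+\tfrac13v^2\right)\mu_0\right],\qquad
U_\perp=\frac{3\,(5\mu_2+v^2\mu_0)}{5\gamma^2v^4\nu^2}.
\end{equation}
For pions $\mu_0=\nu^2=1$ and $\mu_1=\mu_2=0$, so that $U_\parallel=5.025$ and $U_\perp=0.075$. For leptons $\mu_0=5/14$, $\mu_1=-1/42$, $\mu_2=283/17010$ and $\nu=4/15$, so that $U_\parallel=23.97$ and $U_\perp=0.475$.

Let $\hat q_x,\hat q_y,\hat q_z$ now be the components of $\hat q$ along $\vec e$, $\vec z\times\vec e$ and $\vec z$. Then $c=\hat q_z\cos\psi+\hat q_x\sin\psi$, and the tag average of $O_1^2$ is
$U_\perp(1-\hat q_z^2)+(U_\parallel-U_\perp)\sin^2\theta_L\,\hat q_y^2$.
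Averaging over $\hat q$ with the weight $f$ we obtain
\begin{align}
\M[O_1^2]&\le\tfrac1{15}(1+C)W_BD_1, & D_1&=8(U_\parallel-U_\perp)\sin^2\theta_L+(16+6y)U_\perp,\\
\M[O_2^2]&\le\tfrac1{105}(1+C)W_BD_2, & D_2&=(16-6y)(U_\parallel-U_\perp)\sin^2\theta_L+(32-6y)U_\perp .
\end{align}
In the spirit of optimal observables \cite{atwood}, we weight $O_i$ with its coefficient in Eq.~(\ref{o12}) divided by $D_i$. The resulting unbiased estimators have errors which satisfy
\begin{equation}
\left[\delta\frac{t_1}{W_B}\right]^{-2}\ge\frac56\,\frac{C^2}{1+C}\,N\bar R_1,\qquad
\left[\delta\frac{t_2}{W_B}\right]^{-2}\ge\frac7{30}\,\frac{C^2}{1+C}\,N\bar R_2 .
\end{equation}
Here $\bar R_i$ are the averages over $\cos\theta$ of
\begin{equation}
R_1=\frac{\sin^2\theta\,\sin^2\theta_L}{D_1},\qquad
R_2=\frac{\sin^2\theta\,\sin^2\theta_L\cos^2\psi}{D_2}.
\end{equation}
Both functions vanish at $\cos\theta=\pm1$. The table lists them in units of $10^{-3}$, with their averages from Simpson's rule.

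\begin{center}
\begin{tabular}{c|ccccccc|c}
$\cos\theta$&$-0.75$&$-0.5$&$-0.25$&$0$&$0.25$&$0.5$&$0.75$&average\\\hline
$R_1\ (\pi)$&6.85&11.77&13.93&13.54&10.98&6.88&2.43&8.4\\
$R_1\ (\ell)$&1.28&2.20&2.58&2.47&1.96&1.19&0.41&1.5\\
$R_2\ (\pi)$&0.24&0.35&2.04&3.51&3.83&2.87&1.13&1.8\\
$R_2\ (\ell)$&0.045&0.066&0.379&0.643&0.687&0.499&0.189&0.32
\end{tabular}
\end{center}

At $r=1/4$ one has $t_1=2W_{SG}$ and $t_2=-3W_B\,\im\,\kappa$. We combine the two tags in the ratio of their branching fractions, $10.8:35.2$. For the tensor form factor we use the lattice value $|F_T/F|\simeq0.68/m_K$ at $Q^2=0$ quoted in \cite{cch}, and treat the ratio as constant. This gives $|\kappa|\simeq4.8\,|\hat\epsilon_T|$ and the following bounds on the errors.

\begin{center}
\begin{tabular}{c|ccc}
tag&$\sqrt N\,\delta(W_{SG}/W_B)$&$\sqrt N\,\delta\,\im\,\kappa$&$\sqrt N\,\delta\,\im\,\hat\epsilon_T$\\\hline
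$\pi$&9.2&25&5.3\\
$\ell$&22&60&12\\
combined&15&41&8.6
\end{tabular}
\end{center}

The same errors apply to the CP odd differences if $N$ counts both charges. The $\rho$ and $a_1$ tags and the beam direction have not been used, and would add further information.

\end{document}
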